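\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ext}{{\rm Ext}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\E}{\mathcal{E}}

\title[Non-Busemann points]{Superadditivity of extremal length yields
non-Busemann points of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miyachi's theorem that the metric boundary of a
Teichm\"uller space of complex dimension at least two contains non-Busemann
points. We show that no almost geodesic ray converges to a weighted multicurve
with two or more components. The proof combines Kerckhoff's formula and Minsky's
inequality with a comparison of the areas of flat cylinders.
\end{abstract}

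\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a Riemann surface of genus $g$ with $m$ punctures, where $2g-2+m>0$.
We write $T(X)$ for its Teichm\"uller space and $d_T$ for the Teichm\"uller
distance. Fix a basepoint $x_0$, and identify $y\in T(X)$ with the function
$$
\psi_y(x)=d_T(x,y)-d_T(x_0,y).
$$
The closure of these $1$-Lipschitz functions under pointwise (equivalently,
locally uniform) convergence is the \emph{metric}, or \emph{horofunction},
\emph{compactification} of M.~Gromov \cite{Gromov} and M.~Rieffel
\cite{Rieffel}. The added points form the \emph{metric boundary}.

Let $T\subset[0,\infty)$ be unbounded and contain $0$. Following
\cite{Rieffel}, we call $\gamma\colon T\to T(X)$ an \emph{almost geodesic ray}
if each $\epsilon>0$ admits an $N=N(\epsilon)$ with
\begin{equation}\label{eq:almost}
|d_T(\gamma(0),\gamma(s))+d_T(\gamma(s),\gamma(t))-t|<\epsilon
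\qquad (t\ge s\ge N).
\end{equation}
The limits of such rays in the metric boundary are the \emph{Busemann points}.
Rieffel raised the question of when they exhaust the boundary.

\subsection{Results}
For Teichm\"uller space the question was answered by H.~Miyachi \cite{Mi}. Our
purpose is to give a simple proof of his theorem.

\begin{theorem}[Non-Busemann points]\label{thm:main}
If $3g-3+m\ge 2$, some point of the metric boundary of $(T(X),d_T)$ is not a
Busemann point.
\end{theorem}

\subsection{The Gardiner-Masur boundary}\label{subsec:GM}
Let $\mathcal{S}$ be the set of homotopy classes of essential, non-peripheral
simple closed curves on $X$, and let $\ext_y$ denote extremal length at
$y\in T(X)$. F.~Gardiner and H.~Masur \cite{GM} embedded $T(X)$ in the Hausdorff
space ${\rm P}\mathbb{R}_+^{\mathcal{S}}
=(\mathbb{R}_+^{\mathcal{S}}-\{0\})/\mathbb{R}_{>0}$ by
$y\mapsto[\ext_y(\cdot)^{1/2}]$. The closure of the image is the
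\emph{Gardiner-Masur compactification}. For every measured foliation $G\ne0$,
its boundary contains the class $[G]$ of the intersection number function
$i(\cdot,G)$ (Theorem 7.1 of \cite{GM}). L.~Liu and W.~Su \cite{LiuSu} proved
that the identity of $T(X)$ extends to a homeomorphism between this
compactification and the metric compactification.

A measured foliation is \emph{rational} if it is a weighted multicurve
$G=\sum_{j=1}^kw_j\alpha_j$, with $w_j>0$ and with distinct, pairwise disjoint
$\alpha_j\in\mathcal{S}$. It is \emph{maximal} if $k=3g-3+m$. By the two results
just quoted, Theorem \ref{thm:main} follows at once from the next theorem.

\begin{theorem}[Multicurves are not limits of almost geodesic rays]
\label{thm:main2}
Let $G=\sum_{j=1}^kw_j\alpha_j$ be a rational measured foliation with $k\ge2$.
Then no almost geodesic ray converges to $[G]$ in the Gardiner-Masur
compactification. In particular, this holds for every maximal rational foliation
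when $3g-3+m\ge2$.
\end{theorem}

\subsection{Earlier proofs vs the present proof}
Miyachi proved Theorem \ref{thm:main2} for maximal $G$ by computing the limit of
the ray. The computation requires control of the twisting of curves in long
cylinders, a quasiconformal untwisting, and the construction of nearly extremal
annuli (\S\S5--6 of \cite{Mi}). C.~Walsh \cite{Walsh} obtained Theorem
\ref{thm:main} by another route. He determined the asymptotics of extremal
length along all Teichm\"uller rays, and showed that every Busemann point is the
limit of such a ray. In both works the long step is a sharp asymptotic upper
bound for extremal length. Building on Walsh's results, A.~Azemar \cite{Azemar}
showed that Busemann points are not dense in the boundary, and Azemar and
M.~Fortier Bourque \cite{AFB} showed that they are nowhere dense. D.~Tan
\cite{Tan} proved that $[G]$ is a Busemann point exactly when $G$ is
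indecomposable, which includes Theorem \ref{thm:main2}. Thus our statements are
not new. We compare our proof with those of \cite{Mi} and \cite{Walsh}, and have
not examined the one in \cite{Tan}.

We need neither the asymptotic upper bound nor the classification of Busemann
points. The idea is as follows. Along an almost geodesic ray tending to $[G]$,
the quantity $e^{2d_T(x_0,y)}\ext_y(G)$ is asymptotically at most $1$, once $G$
is suitably scaled. The same quantity for each single component $w_j\alpha_j$ is
asymptotically at least $1$. Since extremal length is superadditive over the
components, $k\le1$.

The contribution of this note is that comparison; the ingredients are known, and
we prove the two lemmas in full. The almost monotonicity in Lemma
\ref{lem:limit}, and its combination with the sharp form of Minsky's inequality,
come from \S3.3 and Lemma 4.2 of \cite{Mi}. Lemma \ref{lem:super} is standard.
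It appears with the same proof in a commented-out passage of the arXiv source of
\cite{Mi}, and it is close to the cylinder-by-cylinder lower bounds of
\cite{Ker} and \S3 of \cite{Walsh}. Curves that single out one component of a
foliation are also used in \cite{Walsh}.

\subsection{Plan of this paper}
In \S\ref{sec:background} we state the classical facts that we use. Sections
\ref{sec:rational} and \ref{sec:rays} contain one lemma each, and
\S\ref{sec:proof} completes the proofs of both theorems. The last section is a
supplement, which derives Theorem \ref{thm:main} without the two results quoted
in \S\ref{subsec:GM}.

\section{Extremal length and Teichm\"uller theory}\label{sec:background}

\subsection{Measured foliations}
The space $\MF$ of measured foliations is the closure in
$\mathbb{R}_+^{\mathcal{S}}$ of the weighted simple closed curves, embedded by
intersection numbers. The intersection number extends continuously to
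$\MF\times\MF$ (cf. \cite{FLP}). For each $y\in T(X)$, extremal length extends
to a continuous function on $\MF$, positive off $0$, with
$\ext_y(cF)=c^2\ext_y(F)$ (cf. \cite{Ker}). The set
$\MF_1=\{F\in\MF\mid\ext_{x_0}(F)=1\}$ is compact.

\subsection{Kerckhoff's formula and Minsky's inequality}
For $x,y\in T(X)$, \emph{Kerckhoff's formula} \cite{Ker} reads
\begin{equation}\label{eq:Kerckhoff}
e^{2d_T(x,y)}=\max_{F\in\MF_1}\frac{\ext_y(F)}{\ext_x(F)}.
\end{equation}
\emph{Minsky's inequality} $i(F,G)^2\le\ext_y(F)\,\ext_y(G)$ holds for all
$F,G\in\MF$, and for each $G$ it is an equality for some $F\ne0$ (Lemma 5.1 of
\cite{Minsky} and Theorem 5.1 of \cite{GM}). Since weighted curves are dense,
\begin{equation}\label{eq:dual}
\ext_y(G)=\max_{F\in\MF_1}\frac{i(F,G)^2}{\ext_y(F)}
=\sup_{\beta\in\mathcal{S}}\frac{i(\beta,G)^2}{\ext_y(\beta)}.
\end{equation}

\subsection{Jenkins-Strebel differentials}\label{subsec:JS}
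Let $G=\sum_{j=1}^kw_j\alpha_j$ be rational and $y\in T(X)$. The surface $y$
carries a holomorphic quadratic differential with vertical foliation $G$, and
its area is $\ext_y(G)$. In its flat metric the surface is, up to a null set, a
disjoint union of cylinders $A_1,\dots,A_k$, where $A_j$ has core $\alpha_j$ and
height $w_j$ (cf. \S21 of \cite{Strebel}, \cite{HM} and \cite{Ker}). We also
recall that the extremal length of a simple closed curve is at most the
reciprocal of the modulus of any embedded annulus with that core.

\section{Measured foliations with several annuli}\label{sec:rational}
Let $G=\sum_{j=1}^kw_j\alpha_j$ be a rational measured foliation.

\begin{lemma}[Superadditivity]\label{lem:super}
For every $y\in T(X)$, we have
$$
\sum_{j=1}^k\ext_y(w_j\alpha_j)\le\ext_y(G).
$$
\end{lemma}

\begin{proof}
Let $\ell_j$ be the circumference of the cylinder $A_j$ of \S\ref{subsec:JS}.
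Its modulus is $w_j/\ell_j$, so
$\ext_y(w_j\alpha_j)\le w_j^2\cdot\ell_j/w_j={\rm Area}(A_j)$. These areas add
up to $\ext_y(G)$.
\end{proof}

Extend $\{\alpha_1,\dots,\alpha_k\}$ to a pants decomposition, and cut $X$ along
all of its curves except $\alpha_j$. The piece containing $\alpha_j$ is a
one-holed torus or a four-holed sphere, where holes may be punctures. It
therefore contains a curve $\beta_j\in\mathcal{S}$ with
$i(\beta_j,\alpha_j)>0$. As $\beta_j$ misses the other components of $G$,
\begin{equation}\label{eq:beta}
i(\beta_j,G)=i(\beta_j,w_j\alpha_j)>0\qquad(j=1,\dots,k).
\end{equation}

\section{Measured foliations as limits of almost geodesic rays}\label{sec:rays}
Let $\gamma\colon T\to T(X)$ be an almost geodesic ray. Neither compactification
depends on the basepoint, so we may take $x_0=\gamma(0)$. Applying
\eqref{eq:almost} to the pairs $(s,t)$ and $(t,t)$, we get
\begin{equation}\label{eq:triangle}
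d_T(x_0,\gamma(s))+d_T(\gamma(s),\gamma(t))\le d_T(x_0,\gamma(t))+2\epsilon
\qquad(t\ge s\ge N(\epsilon)).
\end{equation}
For $t\in T$ and $\beta\in\mathcal{S}$, put
$$
K_t=e^{2d_T(x_0,\gamma(t))},\qquad
\E_t(\beta)=\left(\ext_{\gamma(t)}(\beta)/K_t\right)^{1/2}.
$$

\begin{lemma}[Convergence from above]\label{lem:limit}
Suppose that $\gamma$ converges to $[G]$ in the Gardiner-Masur compactification,
where $G\in\MF-\{0\}$. After multiplying $G$ by a positive constant, the
following hold for all $\beta\in\mathcal{S}$.
\begin{itemize}
\item[{\rm(1)}] $\E_t(\beta)\to i(\beta,G)$ as $t\to\infty$.
\item[{\rm(2)}] $i(\beta,G)\le e^{2\epsilon}\E_s(\beta)$ whenever $\epsilon>0$
and $s\ge N(\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Kerckhoff} and \eqref{eq:triangle}, for $t\ge s\ge N(\epsilon)$,
$$
\E_t(\beta)\le
e^{d_T(\gamma(s),\gamma(t))-d_T(x_0,\gamma(t))}\,\ext_{\gamma(s)}(\beta)^{1/2}
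\le e^{2\epsilon}\E_s(\beta).
$$
Hence $\E_t(\beta)$ is eventually bounded, and its upper limit is at most
$e^{2\epsilon}$ times its lower limit for every $\epsilon>0$. So it has a finite
limit $\E(\beta)$, and $\E(\beta)\le e^{2\epsilon}\E_s(\beta)$ for
$s\ge N(\epsilon)$.

We check that $\E\not\equiv0$. By \eqref{eq:Kerckhoff} there is an
$F_t\in\MF_1$ with $\ext_{\gamma(t)}(F_t)=1/K_t$, and then
$i(\beta,F_t)\le\E_t(\beta)$ by Minsky's inequality. An accumulation point
$F\in\MF_1$ of $F_t$ as $t\to\infty$ satisfies $i(\cdot,F)\le\E$, and
$i(\cdot,F)\not\equiv0$.

It follows that $\gamma$ converges to $[\E]$ in
${\rm P}\mathbb{R}_+^{\mathcal{S}}$. Thus $[\E]=[G]$, and we can scale $G$ so
that $\E=i(\cdot,G)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:main2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that an almost geodesic ray $\gamma$ converges to $[G]$, and scale
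$G=\sum_{j=1}^kw_j\alpha_j$ as in Lemma \ref{lem:limit}. For $\epsilon>0$ and
$s\ge N(\epsilon)$, we have
\begin{align*}
\sum_{j=1}^k\frac{i(\beta_j,G)^2}{\E_s(\beta_j)^2}
&\le K_s\sum_{j=1}^k\ext_{\gamma(s)}(w_j\alpha_j)
&&\text{by \eqref{eq:beta} and Minsky's inequality}\\
&\le K_s\,\ext_{\gamma(s)}(G)
&&\text{by Lemma \ref{lem:super}}\\
&=\sup_{\beta\in\mathcal{S}}\frac{i(\beta,G)^2}{\E_s(\beta)^2}
\le e^{4\epsilon}
&&\text{by \eqref{eq:dual} and (2) of Lemma \ref{lem:limit}.}
\end{align*}
By (1) of Lemma \ref{lem:limit} and \eqref{eq:beta}, each of the $k$ terms on
the left tends to $1$ as $s\to\infty$. Hence $k\le e^{4\epsilon}$ for every
$\epsilon>0$, which contradicts $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $3g-3+m\ge2$, a maximal rational foliation $G$ has at least two components.
By \S\ref{subsec:GM}, $[G]$ is a point of the metric boundary, and by Theorem
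\ref{thm:main2} no almost geodesic ray converges to it.
\end{proof}

\section{Supplement: a proof in terms of horofunctions}
The proofs are now complete. We add that Theorem \ref{thm:main} can also be
obtained from \S\ref{sec:background}, \S\ref{sec:rational} and
\eqref{eq:triangle}, with no reference to the Gardiner-Masur boundary. For
$G\in\MF-\{0\}$, put
$$
h_G(x)=\frac12\log\frac{\ext_x(G)}{\ext_{x_0}(G)}.
$$

\begin{proposition}[Explicit non-Busemann points]\label{prop:horo}
The function $h_G$ lies in the metric boundary. If $G$ is rational with $k\ge2$
components, then $h_G$ is not a Busemann point.
\end{proposition}

The first assertion is known (cf. \cite{LiuSu} and \S2 of \cite{FB}). The use of
Dehn twists below follows \S3 of \cite{FB}, where the idea is traced to
\cite{GM}.

\begin{proof}
Let $\tau$ be the Dehn twist about $\beta\in\mathcal{S}$, and let $z_n(\beta)$
be the point of the $\tau$-orbit of $x_0$ with
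$\ext_{z_n(\beta)}(F)=\ext_{x_0}(\tau^nF)$. For $n\ge1$ and
$F,\delta\in\mathcal{S}$, Proposition 3.4 of \cite{FM} states that
$$
|i(\tau^nF,\delta)-n\,i(F,\beta)\,i(\beta,\delta)|\le i(F,\delta).
$$
By density this holds for all $F\in\MF$. Hence
$n^{-1}\tau^nF_n\to i(F,\beta)\beta$ whenever $F_n\to F$, and so
\begin{equation}\label{eq:twist}
n^{-2}\,\ext_{z_n(\beta)}(F)\to i(F,\beta)^2\,\ext_{x_0}(\beta)
\end{equation}
uniformly on compact subsets of $\MF$. Now \eqref{eq:Kerckhoff} and
\eqref{eq:dual} give
$$
n^{-2}e^{2d_T(x,z_n(\beta))}\to\ext_x(\beta)\,\ext_{x_0}(\beta)
\qquad(x\in T(X)).
$$
Thus $z_n(\beta)$ leaves every compact set and $\psi_{z_n(\beta)}\to h_\beta$,
so $h_\beta$ is a boundary point. The boundary is closed, since $T(X)$ is
locally compact. By the density of weighted curves and the continuity of
extremal length, it contains every $h_G$.

Next let $G=\sum_{j=1}^kw_j\alpha_j\in\MF_1$, and suppose that
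$\psi_{\gamma(t)}\to h_G$ along an almost geodesic ray with $\gamma(0)=x_0$.
Letting $t\to\infty$ in \eqref{eq:triangle}, we obtain
$K_s\,\ext_{\gamma(s)}(G)\le e^{4\epsilon}$ for $s\ge N(\epsilon)$. For
arbitrary $x_1,\dots,x_k\in T(X)$, \eqref{eq:Kerckhoff} and Lemma
\ref{lem:super} then yield
$$
\sum_{j=1}^ke^{-2\psi_{\gamma(s)}(x_j)}\,\ext_{x_j}(w_j\alpha_j)
\le K_s\sum_{j=1}^k\ext_{\gamma(s)}(w_j\alpha_j)\le e^{4\epsilon}.
$$
Letting $s\to\infty$ and then $\epsilon\to0$, we get
$$
\sum_{j=1}^k\frac{\ext_{x_j}(w_j\alpha_j)}{\ext_{x_j}(G)}\le1.
$$
Take $x_j=z_n(\beta_j)$. By \eqref{eq:twist} and \eqref{eq:beta}, every term
tends to $1$ as $n\to\infty$. Hence $k\le1$.
\end{proof}

\end{document}
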